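\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathbb E}
\newcommand{\dgv}{\delta_{\mathrm{GV}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Codes on hypergraphs: decoding by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg, Mazumdar and Z\'emor (2008) proved that codes of length $N$ on
homogeneous $t$-partite hypergraphs can be decoded up to a fixed fraction of
their designed distance in time $O(N\log N)$. We give a short, self-contained
proof of this theorem, with the larger fraction $2^{-t/(t-1)}$. The decoder
keeps one vector in the cube $[0,1]^N$. Each vertex moves its coordinates
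toward the nearest local codeword, and each edge averages the results. A
single count shows that this operation contracts the $\ell_1$ distance to the
transmitted word.

We also give short derivations of the weight-distribution exponents in the
same paper, including the one that leads to the Gilbert-Varshamov bound on a
fixed hypergraph.
\end{abstract}
\maketitle

\section{Introduction}
In a code on a $t$-partite hypergraph, every bit is checked by $t$ short local
codes. Bilu and Hoory \cite{bil04} showed that if the local codes have relative
distance $\delta_1$ and the hypergraph is sufficiently homogeneous, then the
relative distance of the whole code is at least about $\delta_1^{t/(t-1)}$.
This value is called the designed distance. For $t>2$ and small $\delta_1$,
the number of errors that their decoder is guaranteed to correct is a
vanishing fraction of it.

Barg, Mazumdar and Z\'emor \cite{bmz08} closed this gap up to a constant. Their
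main decoding theorem \cite[Theorem~11]{bmz08} asserts that almost
$c_t\delta_1^{t/(t-1)}N$ errors can be corrected in time $O(N\log N)$, where
$c_t$ is the value of a max-min problem; for instance, $c_3\approx1/5.94$ and
$c_4\approx1/6.46$. They show that threshold decoding of some part of the
hypergraph reduces the number of errors. Not knowing which part, the decoder
builds a tree of candidates, passes each leaf to the algorithm of \cite{bil04},
and compares the outcomes. Barg and Mazumdar \cite{bar11} later used the same
tree for random hypergraphs.

A second route to this theorem goes through Tanner codes on vertex expanders.
Improving on Cheng, Ouyang, Shangguan and Shen \cite{che24}, Zhou and Guo
\cite{zho25} proved a decoding theorem which, applied to homogeneous
hypergraphs, replaces $c_t$ with $2^{-t/(t-1)}$ (see the end of
Section~\ref{sec:dec}). Their basic step flips bits at random according to
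weighted votes, and reduces the number of errors in expectation. A separate
derandomization is needed to obtain a deterministic decoder.

Our main purpose is to prove the theorem directly, with the constant
$2^{-t/(t-1)}$ (Theorem~\ref{thm:dec} and Corollary~\ref{cor:bmz}). We let the
bits take values in $[0,1]$, so that conflicting local decisions can be
averaged and the decoder never has to choose among them. The error then shrinks
in every iteration. There are no lists of candidates, no random choices, no
second decoder and no optimization. The proof uses only the triangle
inequality and inequality \eqref{eq:mix} below, and can be read without
Section~\ref{sec:wt}.

Several ingredients are borrowed. Applying homogeneity to the vertices that
remain in error is the approach of \cite{bmz08}. The length of our local step
is governed by Forney's reliability weight \cite{for66}, which Zhou and Guo use
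for their votes, and Lemma~\ref{lem:local} is an $\ell_1$ counterpart of their
estimate for one vote. Averaging of local projections is familiar from
``divide and concur'' decoders \cite{yed11}. What we add is a local map for
which the average contracts the error.

The other half of \cite{bmz08} concerns average weight distributions. We
recover its exponents in Section~\ref{sec:wt}. For random hypergraphs the
standard generating-function bound suffices, and we claim no novelty for the
method. For a fixed hypergraph, \eqref{eq:mix} replaces a $t$-variable
concavity argument. Some of these statements of \cite{bmz08} need corrections,
notably in one remainder term, and we point them out as they arise.

\subsection{Codes on bipartite graphs}
Place one bit on each edge of an $n$-regular bipartite graph, and require the
$n$ bits at every vertex to form a word of a linear code of distance
$\delta_1n$. If the spectral gap is large, the resulting code has relative
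distance at least about $\delta_1^2$ \cite{sip96}. Decoding the two sides in
turn corrects nearly a fraction $\delta_1^2/4$ of errors \cite{zem01}, and the
use of reliabilities raises this to $\delta_1^2/2$ \cite{ska03,bar05}.

\subsection{Codes on hypergraphs}
Let $t\ge2$, and let $H=(V,E)$ be a hypergraph whose vertex set is divided
into parts $V_1,\dots,V_t$ of size $m$. Each edge has one vertex in every part
and each vertex lies on $n$ edges, so there are $N=mn$ edges. For a vector $z$
indexed by $E$, write $z(v)$ for its restriction to the edges at $v$, taken in
a fixed order. Binary linear codes $A_v$ of length $n$ define the code
\[
 C(H,\{A_v\})=\{x\in\{0,1\}^N:\ x(v)\in A_v\text{ for all }v\in V\},
\]
denoted by $C(H,A)$ when all the $A_v$ equal $A$. The distance of $A$ is
$d_1=\delta_1n$. We regard $t$ and $n$ as constants and let $m$ grow.

For $S\subseteq V$, let $E[S]$ be the set of edges with all $t$ vertices in $S$.

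\begin{definition}[\cite{bil04}]
The hypergraph $H$ is $\epsilon$-homogeneous if every $S\subseteq V$ satisfies
\begin{equation}\label{eq:hom}
 \frac{|E[S]|}N\le\alpha_1\cdots\alpha_t
   +\epsilon\min_{i<j}\sqrt{\alpha_i\alpha_j},
 \qquad\text{where }\alpha_i=\frac{|S\cap V_i|}m .
\end{equation}
\end{definition}

Explicit families with arbitrarily small $\epsilon$ are constructed in
\cite{bil04}. If $\sigma$ is the mean of the $\alpha_i$, then their product is
at most $\sigma^t$, and the geometric mean of the two smallest is at most
$\sigma$. Hence
\begin{equation}\label{eq:mix}
 |E[S]|\le(\sigma^t+\epsilon\sigma)N\qquad\text{whenever }|S|=\sigma tm .
\end{equation}

\section{Weight distributions}\label{sec:wt}
We write $\log$ for the binary logarithm, $h$ for the binary entropy, and
$\dgv(R)=h^{-1}(1-R)$ for the Gilbert-Varshamov distance. Let $B_w$ be the
number of codewords of weight $w=\omega N$, where $0<\omega<1$.

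A random local code is the kernel of a uniform binary $(1-R_1)n\times n$
matrix. In terms of the designed rate $R=tR_1-(t-1)\in(0,1)$, it contains a
given nonzero vector with probability $p=2^{-(1-R)n/t}$. A random hypergraph
is obtained by matching the $N$ edges to the $mn$ local coordinates of each
part, uniformly and independently. The ensembles of \cite{bmz08} are:
\begin{itemize}
\item $\cC_1(t)$: a random hypergraph and independent random codes $A_v$;
\item $\cC_2(t,A)$: a random hypergraph and a fixed local code $A$;
\item $\cC_3(t,H)$: a fixed hypergraph and independent random codes $A_v$.
\end{itemize}
The definition of $\cC_1(t)$ in \cite{bmz08} draws one code per part, but the
calculation there uses one per vertex. We follow the calculation.

\subsection{Ensembles $\cC_1(t)$ and $\cC_2(t,A)$}
We argue as in \cite{gal63,bou99,len99}. Let $a(u)$ be the average weight
enumerator of a local code. A given vector of weight $w$ satisfies the checks
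of one part with probability $\binom Nw^{-1}$ times the coefficient of $u^w$
in $a(u)^m$. The parts are independent, so for every $u>0$,
\begin{equation}\label{eq:gf}
 \ee B_w\le\binom Nw^{1-t}\big(a(u)^mu^{-w}\big)^t .
\end{equation}
The standard bound $\binom Nw\ge2^{Nh(\omega)}/\sqrt{2N}$ turns this into
\begin{equation}\label{eq:exp}
 \frac1N\log\ee B_w\le\frac tn\log a(u)-t\omega\log u-(t-1)h(\omega)
   +\frac{t\log(2N)}{2N}.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 2]{bmz08}}]
In the ensemble $\cC_1(t)$ we have $\ee B_w\le2^{N(F+\gamma)}$, where
$\gamma=t/n+t\log(2N)/(2N)$ and
\[
 F=\begin{cases}
  -t\omega\log(2^{(1-R)/t}-1)-(t-1)h(\omega),&\omega\le1-2^{(R-1)/t},\\
  h(\omega)+R-1,&\omega\ge1-2^{(R-1)/t}.
 \end{cases}
\]
\end{theorem}
\begin{proof}
For $u\ge u_0=2^{(1-R)/t}-1$ we have $a(u)\le1+p(1+u)^n\le2p(1+u)^n$. Use this
in \eqref{eq:exp}, with $u=u_0$ in the first case and
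$u=\omega/(1-\omega)\ge u_0$ in the second.
\end{proof}

The leading minus sign in the first case is missing from the statement in
\cite{bmz08}, but agrees with the proof given there.

\begin{theorem}[cf.\ {\cite[Theorem 5]{bmz08}}]
In the ensemble $\cC_2(t,A)$:

{\rm(a)} inequality \eqref{eq:exp} holds for all $u>0$ with
$1+\sum_{i\ge d_1}\binom niu^i$ in place of $a(u)$;

{\rm(b)} if $d_1>t/(t-1)$, then for some $\omega_0>0$ the distance exceeds
$\omega_0N$ with probability tending to $1$.
\end{theorem}
\begin{proof}
The polynomial in (a) is an upper bound on $a(u)$. For (b), take
$u=\omega^{1/d_1}$ in \eqref{eq:gf}. Since $a(u)\le1+2^n\omega$ and
$\binom Nw\ge\omega^{-w}$, we get
\[
 \ee B_w\le\big(\exp(t2^n/n)\,\omega^{t-1-t/d_1}\big)^w .
\]
The exponent of $\omega$ is positive. Thus $\ee B_w\le2^{-w}$ for all $\omega$
up to some $\omega_0>0$, and $\ee B_w\to0$ for each fixed $w\ge1$. By dominated
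convergence, $\sum_{1\le w\le\omega_0N}\ee B_w\to0$.
\end{proof}

\subsection{Ensemble $\cC_3(t,H)$}
Put
\[
 F(\omega)=\max_{\omega^{1/t}\le y\le1}
    \big\{y^th(\omega/y^t)-(1-R)y\big\}.
\]
The derivative of the first term is $ty^{t-1}\log(y^t/(y^t-\omega))$. Expanding
the logarithm in powers of $\omega/y^t$ shows that it decreases from $\infty$
to $0$ on $y>\omega^{1/t}$. It therefore equals $1-R$ at a unique point $y_0$,
and the maximum is attained at $\min\{y_0,1\}$. So $F$ is the exponent of
\cite[Theorem~7]{bmz08}. In particular, $F(\omega)=h(\omega)+R-1$ when
$\omega\ge1-2^{(R-1)/t}$.

\begin{theorem}\label{thm:fixed}
If $H$ is $\epsilon$-homogeneous, then in the ensemble $\cC_3(t,H)$ we have
$\ee B_w\le2^{N(F(\omega)+\gamma)}$, where
\[
 \gamma=t/n+\min\big\{(\epsilon/2)^{1/(t-1)},\ \epsilon\,\omega^{2/t-1}/2\big\}.
\]
\end{theorem}
\begin{proof}
Classify the vectors $x$ of weight $w$ by the set $S=\{v:x(v)\ne0\}$. There are
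at most $2^{tm}=2^{Nt/n}$ classes. For a nonempty class, write $|S|=\sigma tm$
and $|E[S]|=y^tN$. Its vectors are supported on $E[S]$, so $y\ge\omega^{1/t}$,
and the class contributes at most
\[
 \binom{y^tN}w p^{|S|}\le2^{N(y^th(\omega/y^t)-(1-R)\sigma)}
   \le2^{N(F(\omega)+\max\{0,\,y-\sigma\})}
\]
to $\ee B_w$. If $y>\sigma$, then \eqref{eq:mix} gives
$2\sigma y^{t-2}(y-\sigma)\le y^t-\sigma^t\le\epsilon\sigma$. Bounding $y$ from
below by $y-\sigma$ or by $\omega^{1/t}$ in the factor $y^{t-2}$, we obtain
$y-\sigma\le\gamma-t/n$.
\end{proof}

The remainder printed in \cite{bmz08} is $\epsilon+o(1)$ as $m\to\infty$. For
$t=2$, $n>16$ and large $m$ ours is no larger, because \eqref{eq:hom} applied
to a vertex and its neighbors gives $\epsilon\ge(1-n/m)/\sqrt n\ge4/n$. In the
other cases we do not claim the printed remainder, and in general it is false.
Indeed, every $H$ has $\ee B_w\ge\binom Nwp^{tw}$, while
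$F(\omega)\le h(\omega)-(1-R)\omega^{1/t}$. Letting
$\omega\to(2n)^{-t/(t-1)}$, we see that any valid remainder is at least
$\frac12(1-R)(2n)^{-1/(t-1)}-o(1)$. For $t\ge4$ and large $n$ this exceeds the
value $\epsilon=O(n^{-1/2})$ attained by random hypergraphs \cite{bil04}.

To pass to the minimum distance one must exclude poor local codes. Otherwise
each of linearly many disjoint edges supports a codeword of weight one,
independently and with constant probability $p^t$. The following is
\cite[Corollary~8]{bmz08} with this correction.

\begin{corollary}
Suppose that $R\ge\log(2(1-\dgv(R))^t)$. Fix $\delta<\dgv(R)$ and
$0<\delta_1<\dgv(R_1)$, and condition each local code in $\cC_3(t,H)$ on having
distance at least $\delta_1n$. If $n$ is large enough and $\epsilon$ is small
enough, then the distance of the code exceeds $\delta N$ with probability
tending to $1$ as $m\to\infty$.
\end{corollary}
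\begin{proof}
Write $\dgv=\dgv(R)$. By hypothesis $F(\dgv)=0$. Substituting $q=\omega/y^t$
shows that $F(\omega)<0$ if $(\omega/q)^{(t-1)/t}h(q)<1-R$ for all
$q\in[\omega,1]$. This holds when $\omega<\dgv$: for $q<\dgv$ because
$h(q)<1-R$, and for $q\ge\dgv$ because $F(\dgv)=0$.

A nonzero codeword that touches $\sigma tm$ vertices has relative weight
$\omega$ with $\delta_1\sigma\le\omega\le\sigma^t+\epsilon\sigma$. For
$\epsilon\le\delta_1/2$ this forces
$\omega\ge\omega_1=\delta_1(\delta_1/2)^{1/(t-1)}$. On $[\omega_1,\delta]$ the
continuous function $F$ is bounded above by a negative constant. For large $n$
each local condition has probability at least $1/2$, so the conditioning adds
at most $t/n$ to $\gamma$. By Theorem~\ref{thm:fixed}, the expected number of
nonzero codewords of weight at most $\delta N$ is exponentially small.
\end{proof}

\section{Decoding}\label{sec:dec}
Let $\|\cdot\|$ be the $\ell_1$ norm. On binary vectors it induces the Hamming
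distance.

We first define a local map $T:[0,1]^n\to[0,1]^n$. Given $u$, there is at most
one codeword $c\in A$ with $r=\|u-c\|<d_1/2$. If there is none, put $T(u)=u$.
Otherwise obtain $T(u)$ by moving from $u$ along the segment toward $c$ through
the distance
\[
 \min\Big\{r,\ \frac{d_1/2-r}t\Big\}.
\]
Thus a point very close to $c$ is sent to $c$, and a point at distance nearly
$d_1/2$ hardly moves.

The decoder stores a vector $z\in[0,1]^N$, initially the received word. One
iteration applies $T$ at all the vertices and gives each edge the mean of the
$t$ values proposed for it:
\begin{equation}\label{eq:it}
 z'_e=\frac1t\sum_{v\in e}T(z(v))_e .
\end{equation}

\begin{lemma}\label{lem:local}
Let $a\in A$, $u\in[0,1]^n$ and $k=\|u-a\|$. Then either $T(u)=a$ or
\[
 \|T(u)-a\|\le k+\frac{k-d_1/2}t .
\]
\end{lemma}
\begin{proof}
If $k<d_1/2$, then $u$ moves toward $a$, and either reaches it or comes closer
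by $(d_1/2-k)/t$. If $k\ge d_1/2$, then $u$ stays in place or moves toward a
codeword $c\ne a$. In the latter case $r\ge d_1-k$, so the move has length at
most $(k-d_1/2)/t$.
\end{proof}

\begin{theorem}\label{thm:dec}
Let $H$ be $\epsilon$-homogeneous, and fix $\rho>0$ and $0<\beta<1$ such that
\begin{equation}\label{eq:rho}
 \rho^{(t-1)/t}+\epsilon\le(1-\beta)\,\delta_1/2 .
\end{equation}
If $x\in C(H,A)$, $z\in[0,1]^N$ and $\|z-x\|\le\rho N$, then
\begin{equation}\label{eq:con}
 \|z'-x\|\le(1-\beta/t^2)\,\|z-x\| .
\end{equation}
Consequently, any pattern of at most $\rho N$ errors can be corrected
deterministically in time $O(N\log N)$.
\end{theorem}
\begin{proof}
Let $S$ be the set of vertices with $T(z(v))\ne x(v)$, and put
\[
 |S|=\sigma tm,\qquad D=\|z-x\|,\qquad M=\sum_{e\in E[S]}|z_e-x_e| .
\]
An edge outside $E[S]$ has at most $t-1$ vertices in $S$, so
\[
 \sum_{v\in S}\|z(v)-x(v)\|\le(t-1)D+M .
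\]
By \eqref{eq:it} and Lemma~\ref{lem:local}, it follows that
\begin{equation}\label{eq:count}
\begin{split}
 t^2\|z'-x\|&\le t\sum_{v\in S}\|T(z(v))-x(v)\|\\
  &\le\sum_{v\in S}\big((t+1)\|z(v)-x(v)\|-d_1/2\big)\\
  &\le(t^2-1)D+(t+1)M-d_1|S|/2 .
\end{split}
\end{equation}
Now $M\le D\le\rho N$ and $M\le|E[S]|$. A minimum is at most a weighted
geometric mean, so \eqref{eq:mix} and \eqref{eq:rho} give
\[
 M/N\le\min\{\rho,\sigma^t\}+\epsilon\sigma
   \le\rho^{(t-1)/t}\sigma+\epsilon\sigma\le(1-\beta)\,\delta_1\sigma/2 .
\]
Since $d_1|S|=tN\delta_1\sigma$, we conclude that
\begin{equation}\label{eq:S}
 d_1|S|/2\ge tM/(1-\beta)\ge(t+\beta)M .
\end{equation}
The last line of \eqref{eq:count} is therefore at most
$(t^2-1)D+(1-\beta)M\le(t^2-\beta)D$. This proves \eqref{eq:con}.

To avoid real arithmetic, let $K=\lceil4t^2/\beta\rceil$. After each iteration
round every coordinate to a multiple of $1/K$, downward if it is at most $1/2$
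and upward otherwise. The error in a coordinate can grow only if it is already
at least $1/2$, and then by less than $1/K$. So rounding multiplies the total
error by at most $1+2/K$, and a rounded iteration multiplies it by at most
$1-\beta/(2t^2)$. After $O(\log N)$ iterations the error is below $1/K$, which
means that $z=x$. Each iteration consists of $O(N)$ operations on data of
constant size.
\end{proof}

Theorem~11 of \cite{bmz08} follows at once. We make explicit the requirement,
imposed in its original proof, that $\epsilon$ be small.

\begin{corollary}\label{cor:bmz}
Let $0<\alpha<1$, let $H$ be $\epsilon$-homogeneous with
$\epsilon\le\alpha\delta_1/8$, and put
\[
 c_t=\sup_{\kappa\ge2}\ \inf_{0<\mu<1}\
 \frac{[1-t(1-\mu)/(\kappa-\mu)]^{1/(t-1)}}
      {\kappa^{t/(t-1)}[\mu+(1-\mu)/(\kappa-1)]^{t/(t-1)}} .
\]
In time $O(N\log N)$ one can correct up to
$(1-\alpha)(\delta_1/2)^{t/(t-1)}N$ errors in $C(H,A)$, and in particular up to
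$(1-\alpha)c_t\delta_1^{t/(t-1)}N$ errors.
\end{corollary}
\begin{proof}
As $(1-\alpha)^{(t-1)/t}\le1-\alpha/2$, condition \eqref{eq:rho} holds with
$\rho=(1-\alpha)(\delta_1/2)^{t/(t-1)}$ and $\beta=\alpha/4$. When $\mu\to1$,
the quotient tends to $\kappa^{-t/(t-1)}$. Hence $c_t\le2^{-t/(t-1)}$.
\end{proof}

This also covers Theorem~10 of \cite{bmz08}, whose constant is
$(t+1)^{-(t+1)/(t-1)}$. For $t=3$ and $t=4$ we correct about $1/2.83$ and
$1/2.52$ of the designed distance, compared with $1/5.94$ and $1/6.46$.

The usual bookkeeping \cite{sip96} makes the running time linear. A coordinate
can change only if its edge contains a vertex with $z(v)\notin A$, and there
are at most $tK\|z-x\|$ such vertices. Keep them in a list, process only their
edges, and update the list by inspecting the vertices of those edges. After an
initial pass of cost $O(N)$, the costs of the iterations are bounded by a
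geometric series with sum $O(N)$.

Finally, we make the relation to \cite{zho25} precise. In our notation, the
theorem of Zhou and Guo corrects $L$ errors in deterministic linear time
provided that, for some fixed $\beta>0$, every set of $j\le L$ edges covers at
least $2(t+\beta)j/d_1$ vertices. The derivation of \eqref{eq:S}, with $j$ in
place of $M$, verifies this hypothesis for $L=\lfloor\rho N\rfloor$. So the
radius in Theorem~\ref{thm:dec} can also be deduced from their work.
Conversely, if $D\le L$, their hypothesis applied to any $\lceil M\rceil$ edges
of $E[S]$ gives $d_1|S|/2\ge(t+\beta)M$, and we may assume $\beta<1$. Our proof
uses homogeneity and the partition of $V$ for nothing else, so it proves their
theorem as well.

The fraction $2^{-t/(t-1)}$ tends to $1/2$ as $t$ grows. The argument does not
settle the question, raised in \cite{bmz08}, of reaching $1/2$ for a fixed
$t\ge3$.

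\end{document}
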